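\documentclass[a4paper,10pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\findex}{\operatorname{index}}

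\title{A Short Proof of the Bulk-Edge Correspondence\\
for Strongly-Disordered 2D Insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bulk-edge correspondence of Bols, Schenker and
Shapiro for two-dimensional insulators with a mobility gap. It covers the
integer index and the $\ZZ_2$ index under the original hypotheses, together
with their independence of the Fermi energy and of the regularization. The
proof consists of a commutator estimate, a convexity argument and an
application of Plancherel's theorem. It uses no localized eigenbasis, no
resolvent bounds and no smooth functional calculus.
\end{abstract}

\section{Introduction}

A two-dimensional topological insulator carries an index which is computed
from its Fermi projection, and which can also be read off from the states
running along an edge. This \emph{bulk-edge correspondence} is easiest to
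prove when the Fermi energy lies in a spectral gap. Strong disorder fills that
gap with localized states and leaves only a \emph{mobility gap}. In this regime
the correspondence was proved for the Hall conductance by Elgart, Graf and
Schenker \cite{EGS}, using trace formulas. Bols, Schenker and Shapiro
\cite[Theorem 4.4]{BSS}, building on \cite{Fon}, then gave a proof by Fredholm
theory which also covers the $\ZZ_2$ index of time-reversal invariant systems.
Their theorem is the subject of this paper.

The proof in \cite{BSS} has four substantial parts. The edge operator is shown
to be Fredholm by polynomial approximation in an algebra of weakly-local
operators. The bulk index is converted to Kitaev's index \cite{Kit} by a
four-step deformation involving two fluxes. Independence of the Fermi energy
comes from a semi-uniformly localized eigenbasis (SULE) and a Schatten
estimate. Independence of the regularization comes from a resolvent bound,
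which needs the weak-$L^1$ bound on the Hilbert transform, the
Hardy--Littlewood maximal inequality and the Borel--Cantelli lemma. We know of
no shorter proof in the later literature. The results for curved edges in
\cite{DSZ,MS} assume a spectral gap, the study of the edge spectrum in
\cite{BY} builds on the SULE basis, and \cite{Sto} treats the stability of bulk
invariants of random families by means of the spectral localizer.

Here is the idea of our proof. Let $U$ be the flux insertion operator. Every
operator in the problem commutes with $U$ modulo compact operators, so it makes
sense to say that two of them agree at infinity in a given cone. We then
observe three things.
\begin{enumerate}
\item The self-adjoint operators which agree with a projection $P$ in an
upward cone, and with $0$ in a downward cone, form a \emph{convex} set on which
the edge index is defined. For one explicit member of this set, the edge index
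is visibly the bulk index of $P$. This replaces the first two parts above.
\item If $Q$ is the spectral projection onto a short enough interval next to a
given energy in the mobility gap, then $\norm{[U,Q]}<1$. Such a projection has
index zero, because $QUQ$ is invertible on its range. This replaces the SULE
basis.
\item The Fourier transform of the Fermi projection with respect to the Fermi
energy is essentially the time evolution. So two Hamiltonians can be compared
by the formulas of Plancherel and Duhamel. This replaces the resolvent bound.
\end{enumerate}

Several ingredients are borrowed. The algebra of operators commuting with $U$
modulo compacts is a Paschke dual algebra \cite{HR}, and has been used to
classify insulators by Chung and Shapiro \cite{CS1,CS2}. Localizing it in a
cone is modeled on the local principle for Toeplitz operators \cite{Dou}.
Straight-line homotopies of edge operators appear in \cite{Fon,BSS}, and from
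\cite{BSS} we also take the idea of squeezing the winding of $U$ into a cone
and the additivity \eqref{eq:add}. No result of these works is assumed. Apart
from textbook analysis, we use only the stability of the two Fredholm indices,
stated in Section~\ref{sec:TR}.

Section~\ref{sec:setting} fixes the setting. In Section~\ref{sec:main} we
define the indices, prove stability in the Fermi energy, and state and prove
the correspondence. The convexity argument is in Section~\ref{sec:convex},
which is followed by two open questions. The two estimates we need are proved
in the appendices.

\section{Setting}\label{sec:setting}

The bulk and edge Hilbert spaces are $\HH=\ell^2(\ZZ^2)\otimes\CC^N$ and
$\hat\HH=\ell^2(\ZZ\times\NN)\otimes\CC^N$, and $\iota:\hat\HH\to\HH$ is
extension by zero. The projection onto the upper half-plane is
$\Lambda_2=\iota\iota^*$. On either space, $\Lambda_1$ is the projection onto
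$\{x_1\ge0\}$. Functions on the lattice are identified with multiplication
operators. We write $\jb{x}=1+|x|$, and $A\simeq B$ if $A-B$ is compact.
Projections are orthogonal, and $Q^\perp=1-Q$.

\subsection{Spatial constraints and mobility gaps}

The following definitions are those of \cite{BSS}.

\begin{defn}
A bounded operator $A$, with $N\times N$ blocks $A_{xy}$, is
\emph{weakly-local} if there is $\nu\in\NN$ such that for every $m$,
\begin{equation}\label{eq:wloc}
\norm{A_{xy}}\le C_m\jb{x-y}^{-m}\jb{x}^{\nu}\qquad\text{for all }x,y.
\end{equation}
It is \emph{local} if this holds with $\nu=0$. A \emph{Hamiltonian} is a local
self-adjoint operator.
\end{defn}

\begin{defn}\label{def:gap}
Let $\Delta=(a,b)$. Denote by $B_1(\Delta)$ the set of Borel functions
$f:\RR\to\CC$ with $|f|\le1$ that are constant on $(-\infty,a]$ and on
$[b,\infty)$. A Hamiltonian $H$ on $\HH$ is \emph{mobility-gapped} on $\Delta$
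if
\begin{enumerate}
\item[(i)] $f(H)$ obeys \eqref{eq:wloc} for all $f\in B_1(\Delta)$, with $\nu$
and $C_m$ independent of $f$, and
\item[(ii)] its eigenvalues in $\Delta$ have finite multiplicity.
\end{enumerate}
\end{defn}

We take $\Delta$ open only to ease the notation; see Remark~\ref{rem:ends}.

\subsection{Operators that agree in a cone}

Let $\theta(x)=\arg(x_1+\ii x_2)\in(-\pi,\pi]$, with $\theta(0)=0$. Define
\[
U:=\ee^{\ii\theta},\qquad
\calA:=\{A\in\mathcal B(\HH):[U,A]\simeq0\}.
\]
Since $U$ is unitary, $\calA$ is a unital $C^*$-algebra. It contains the
compact operators and all bounded functions on $\ZZ^2$. Let $\Pi_r$ be the
finite-rank projection onto $\{|x|\le r\}$.

\begin{lem}\label{lem:comm}
If $\norm A\le1$ and $A$ obeys \eqref{eq:wloc}, then
$\norm{\Pi_r^\perp[U,A]}\le Cr^{-1/2}$ for $r\ge1$, where $C$ depends only on
the constants in \eqref{eq:wloc}. In particular, all weakly-local operators lie
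in $\calA$.
\end{lem}

The proof is in Appendix~\ref{app:comm}. Call an operator \emph{angular} if it
equals $f(U)$ for a continuous function $f$ on the unit circle. Approximating
$f$ by trigonometric polynomials shows that angular operators commute with all
of $\calA$ modulo compacts. We fix two of them,
\[
\Gamma_\pm:=\max(0,\pm2\sin\theta-1).
\]
They are supported in the cones $\pm x_2>|x|/2$ and equal $1$ at
$\theta=\pm\pi/2$, respectively.

\begin{defn}
For $A,B\in\calA$ we write $A\sim_\pm B$ if $\Gamma_\pm(A-B)\simeq0$.
\end{defn}

Because $\Gamma_\pm$ is angular, $\{A\in\calA:A\sim_\pm0\}$ is a closed
two-sided ideal of $\calA$. Hence $\sim_\pm$ respects sums, products and norm
limits. By polynomial approximation, it also respects continuous functions of
self-adjoint operators. Note that $\Lambda_2\sim_+1$ and $\Lambda_2\sim_-0$.

\subsection{Edge systems}

\begin{defn}\label{def:compat}
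A Hamiltonian $\hat H$ on $\hat\HH$ is \emph{compatible} with a Hamiltonian $H$
on $\HH$ if, for every $m$,
\[
\norm{(\hat H-\iota^*H\iota)_{xy}}\le C_m\jb{x-y}^{-m}\jb{x_2}^{-m}
\qquad(x,y\in\ZZ\times\NN).
\]
\end{defn}

In that case put $\tilde H:=\iota\hat H\iota^*$, which is local. With
$x_2^+=\max(x_2,0)$, the difference $D=\tilde H-H$ obeys, for every $m$,
\begin{equation}\label{eq:up}
\norm{D_{xy}}\le C_m\jb{x-y}^{-m}\jb{x_2^+}^{-m}\qquad(x,y\in\ZZ^2).
\end{equation}
Indeed, if both points are in the upper half-plane, this is compatibility.
Otherwise $x_2^+\le|x-y|$, and it follows from locality. On the support of
$\Gamma_+$ we have $\jb{x_2^+}\ge\jb{x}/2$, so \eqref{eq:up} makes $\Gamma_+D$
Hilbert--Schmidt. Thus
\begin{equation}\label{eq:agree}
\tilde H\sim_+H .
\end{equation}

\subsection{Time reversal and the two Fredholm indices}\label{sec:TR}

A time reversal is an anti-unitary $\Theta$ which commutes with the position
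operators and satisfies $\Theta^2=-1$. An operator $F$ is \emph{$\Theta$-odd}
if $\Theta F\Theta^{-1}=F^*$. We treat two cases at once.
\begin{itemize}
\item In the \emph{$\ZZ$ case} there is no symmetry, and
$\findex F=\dim\ker F-\dim\ker F^*$ for Fredholm $F$.
\item In the \emph{$\ZZ_2$ case} all Hamiltonians commute with $\Theta$, and
$\findex F=\dim\ker F\bmod2$ for $\Theta$-odd Fredholm $F$.
\end{itemize}
In both cases the index is constant along norm-continuous paths of such
operators, and two such operators with compact difference have the same index.
For the $\ZZ_2$ case see \cite{AS} or \cite[Theorem 2]{SB}. Both indices are
clearly additive under direct sums.

For a projection $Q$ and a unitary $V$, put
\[
T_Q(V):=QVQ+Q^\perp .
\]
If $[Q,V]\simeq0$, this operator is Fredholm, since $T_Q(V^*)$ inverts it
modulo compacts. It is $\Theta$-odd whenever $V$ is $\Theta$-odd and $Q$
commutes with $\Theta$. Below, $V$ is always either a function on the lattice
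or $\ee^{2\pi\ii A}$ with $A$ self-adjoint, and in the $\ZZ_2$ case $Q$ and $A$
always commute with $\Theta$. So every operator whose $\ZZ_2$ index we take is
$\Theta$-odd, and we do not mention this again.

\section{The topological indices and the main result}\label{sec:main}

\subsection{The bulk index and its stability}

For a projection $P\in\calA$, define
\[
n(P):=\findex T_P(U).
\]
Let $H$ be mobility-gapped on $\Delta$ and put
$P_\mu(H):=\chi_{(-\infty,\mu)}(H)$. For $\mu\in\Delta$ this projection lies in
$\calA$ by Lemma~\ref{lem:comm}. The \emph{bulk index} \cite{BES,ASS,SB} is
\[
\calN(H,\Delta):=n(P_\mu(H))\qquad(\mu\in\Delta).
\]
It does not depend on $\mu$, by the following result
\cite[Theorem 4.1]{BSS}.

\begin{thm}\label{thm:stab}
For all $\mu\in(a,b]$ we have $n(P_\mu(H))=n(\chi_{(-\infty,a]}(H))$.
\end{thm}

\begin{proof}
We use three properties of $n$, for projections $P,Q\in\calA$. First, if $PQ=0$
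then $PUQ=P[U,Q]$ and $QUP=Q[U,P]$ are compact. So $T_{P+Q}(U)$ is a compact
perturbation of the direct sum $PUP+QUQ+(P+Q)^\perp$, and
\begin{equation}\label{eq:add}
n(P+Q)=n(P)+n(Q).
\end{equation}
Second, $n(Q)=0$ if $Q$ has finite rank, since then $T_Q(U)\simeq1$. Third,
$n(Q)=0$ if $\norm{[U,Q]}<1$. Indeed, a vector $\psi\in\ker T_Q(U)$ satisfies
$Q\psi=\psi$ and $QU\psi=0$, so $[U,Q]\psi=U\psi$, which forces $\psi=0$. The
same holds for $U^*$, as $\norm{[U^*,Q]}=\norm{[U,Q]}$.

Now fix $\mu$, and let $Q_\ve$ be the spectral projection of $H$ onto either
$(\mu,\mu+\ve)$, if $a\le\mu<b$, or $[\mu-\ve,\mu)$, if $a<\mu\le b$. For small
$\ve$ these intervals lie in $\Delta$, so Lemma~\ref{lem:comm} gives
\[
\norm{[U,Q_\ve]}\le Cr^{-1/2}+\norm{\Pi_r[U,Q_\ve]}
\le Cr^{-1/2}+2\norm{Q_\ve\Pi_r},
\]
with $C$ independent of $\ve$. Choose $r$ with $Cr^{-1/2}<1/2$. As
$\ve\downarrow0$ we have $Q_\ve\to0$ strongly, and $\Pi_r$ has finite rank, so
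the last term tends to zero. Hence $n(Q_\ve)=0$ for all small $\ve$.

For $\mu\in\Delta$ also $n(\chi_{\{\mu\}}(H))=0$, by
Definition~\ref{def:gap}(ii). By \eqref{eq:add}, the function
$\mu\mapsto n(P_\mu(H))$ is therefore locally constant on $(a,b]$, and equals
$n(\chi_{(-\infty,a]}(H))$ for $\mu$ close to $a$.
\end{proof}

\subsection{The edge index and the bulk-edge correspondence}

For a self-adjoint operator $A$ on $\HH$ or $\hat\HH$, put
\[
\WW(A):=T_{\Lambda_1}(\ee^{2\pi\ii A})
=\Lambda_1\ee^{2\pi\ii A}\Lambda_1+\Lambda_1^\perp .
\]
Let $\hat H$ be an edge Hamiltonian. Choose a Hamiltonian $K$ which is
mobility-gapped on $\Delta$ and with which $\hat H$ is compatible. Choose also
a continuous $g:\RR\to[0,1]$ equal to $1$ on $(-\infty,a]$ and to $0$ on
$[b,\infty)$. The \emph{regularized edge index} of \cite{BSS} is
\begin{equation}\label{eq:edge}
\hat\calN(\hat H,\Delta):=\findex\WW\big(\hat R\,g(\hat H)\,\hat R\big),
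\qquad \hat R:=\iota^*\chi_{\Delta^c}(K)\,\iota .
\end{equation}

\begin{thm}[Bulk-edge correspondence]\label{thm:bec}
Let $H$ be mobility-gapped on $\Delta$, and let $\hat H$ be compatible with
$H$. Then for every choice of $K$ and $g$ the operator in \eqref{eq:edge} is
Fredholm, and in both the $\ZZ$ case and the $\ZZ_2$ case
\[
\hat\calN(\hat H,\Delta)=\calN(H,\Delta).
\]
\end{thm}

In particular, $\hat\calN$ depends neither on $K$ nor on $g$. It is also
unchanged when $\Delta$ is replaced by a subinterval, since that is again a
mobility gap. So the theorem includes \cite[Proposition 4.6]{BSS}.

\begin{rem}[The sign]
The edge index is written in \cite{BSS} with $\ee^{-2\pi\ii A}$. This replaces
$\WW(A)$ by its adjoint, which leaves the $\ZZ_2$ index unchanged and reverses
the integer index. With $\Lambda_1$ the right half-plane, the integer statement
printed there is therefore off by an orientation sign. Our sign is the one at
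which the deformation in Step~4 of the proof of \cite[Lemma 4.7]{BSS} ends.
\end{rem}

\subsection{The edge index is well-defined}

Our main tool is the following statement, proved in Section~\ref{sec:convex}.

\begin{thm}\label{thm:convex}
Let $P\in\calA$ be a projection and let $A\in\calA$ be self-adjoint, both
commuting with $\Theta$ in the $\ZZ_2$ case. If
\begin{equation}\label{eq:class}
A\sim_+P\qquad\text{and}\qquad A\sim_-0,
\end{equation}
then $\WW(A)$ is Fredholm and $\findex\WW(A)=n(P)$.
\end{thm}

Let $R:=\chi_{\Delta^c}(K)\in\calA$, and extend $\hat A:=\hat Rg(\hat H)\hat R$
by zero to $\HH$. Since $\tilde H=\hat H\oplus0$, the extension is
\[
A:=\iota\hat A\iota^*=\Lambda_2R\,\Lambda_2\,g(\tilde H)\,\Lambda_2\,R\Lambda_2
\in\calA .
\]
From $\Lambda_2\sim_-0$ we get $A\sim_-0$. From $\Lambda_2\sim_+1$, and
$\tilde H\sim_+K$ by \eqref{eq:agree}, we get
\[
A\sim_+R\,g(K)\,R=\chi_{(-\infty,a]}(K).
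\]
Moreover $\WW(A)=\WW(\hat A)\oplus1$. By Theorems~\ref{thm:convex}
and~\ref{thm:stab}, $\WW(\hat A)$ is Fredholm and
\begin{equation}\label{eq:K}
\hat\calN(\hat H,\Delta)=n(\chi_{(-\infty,a]}(K))=\calN(K,\Delta).
\end{equation}

\subsection{The bulk-edge correspondence proof}

For the choice $K=H$, the identity \eqref{eq:K} is already the theorem. A
general $K$ is close to $H$ far above the edge, but may be unrelated to it in
the lower half-plane. We compare the two by the next proposition, proved in
Appendix~\ref{app:planch}.

\begin{prop}\label{prop:ae}
Let $H$ and $K$ be mobility-gapped on $\Delta$, and suppose that $D=H-K$ obeys
\eqref{eq:up}. Then $P_\mu(H)\sim_+P_\mu(K)$ for almost every $\mu\in\Delta$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:bec}]
Both $\tilde H-H$ and $\tilde H-K$ obey \eqref{eq:up}, hence so does $H-K$.
Pick one $\mu\in\Delta$ with $P_\mu(H)\sim_+P_\mu(K)$. The operator
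$\Lambda_2P_\mu(H)\Lambda_2$ then satisfies \eqref{eq:class} for $P=P_\mu(H)$
and also for $P=P_\mu(K)$. By Theorem~\ref{thm:convex} these two projections
have the same index. Thus $\calN(K,\Delta)=\calN(H,\Delta)$, and \eqref{eq:K}
finishes the proof.
\end{proof}

\begin{rem}[Endpoints]\label{rem:ends}
In \cite{BSS} the interval $\Delta$ may contain its endpoints, and then
Definition~\ref{def:gap}(ii) applies to them too. This changes $\hat R$ by a
finite-rank operator, so it affects neither the Fredholm property nor the edge
index. The Fermi energy $\mu=b$ is covered by Theorem~\ref{thm:stab}. So is
$\mu=a$, by \eqref{eq:add}, because $\chi_{\{a\}}(H)$ then has finite rank.
\end{rem}

\section{The proof of Theorem~\ref{thm:convex} by convexity}\label{sec:convex}

\emph{Step 1: The Fredholm property.} Let $V:=\ee^{2\pi\ii A}\in\calA$ and
$\Gamma:=\Gamma_++\Gamma_-$. By \eqref{eq:class} we have
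$V\sim_+\ee^{2\pi\ii P}=1$ and $V\sim_-1$. Hence
$(V-1)\Gamma\simeq\Gamma(V-1)\simeq0$. As a function on the circle,
$\Lambda_1$ jumps only at $\theta=\pm\pi/2$, where $1-\Gamma$ vanishes. So
$\Lambda_1(1-\Gamma)$ is angular, and
\begin{equation}\label{eq:fred}
[\Lambda_1,V]=[\Lambda_1(1-\Gamma),V]+[\Lambda_1\Gamma,V-1]\simeq0 .
\end{equation}
Therefore $\WW(A)$ is Fredholm.

\medskip
\emph{Step 2: Convexity.} For fixed $P$, the operators $A$ satisfying the
hypotheses form a convex set, and $A\mapsto\WW(A)$ is norm-continuous. By
Step~1, $\findex\WW(A)$ is constant on this set. It remains to compute it for
one member.

\medskip
\emph{Step 3: One member.} Take $A:=PhP$, where $h$ is the angular operator
\[
h:=\min\big(1,\max(0,\tfrac12+\sin\theta)\big).
\]
Since $h=1$ on the support of $\Gamma_+$ and $h=0$ on that of $\Gamma_-$, this
$A$ satisfies \eqref{eq:class}. Since $[h,P]\simeq0$, we have $A^k\simeq h^kP$
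for $k\ge1$. Summing the exponential series gives
$V-1\simeq(\ee^{2\pi\ii h}-1)P$. Together with \eqref{eq:fred}, this yields
\[
\WW(A)\simeq1+\Lambda_1(V-1)\simeq1+(u-1)P,
\qquad u:=1+\Lambda_1(\ee^{2\pi\ii h}-1).
\]
Explicitly, $u=\ee^{\ii\xi(\theta)}$, where $\xi$ is the continuous function
equal to $0$ on $[-\pi,-\pi/6]$, to $2\pi h$ on $[-\pi/6,\pi/6]$, and to $2\pi$
on $[\pi/6,\pi]$. Both $\xi$ and $\theta$ increase by $2\pi$ over $[-\pi,\pi]$,
so
\[
u_t:=\exp\big(\ii(1-t)\xi(\theta)+\ii t\theta\big)\qquad(0\le t\le1)
\]
is a norm-continuous path of angular unitaries from $u$ to $U$. In particular
$\WW(A)\simeq1+P(u-1)P=T_P(u)$, and $T_P(u_t)$ is a path of Fredholm operators.
Hence $\findex\WW(A)=\findex T_P(U)=n(P)$. \qed

\section{Open questions}

\subsection{Functions of weakly-local operators}
It is asked in \cite{BSS} whether weak locality is preserved by convergent
power series. We have not answered this. Working in the norm-closed algebra
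$\calA$ only makes the answer unnecessary here.

\subsection{Higher dimensions}
The estimates in the appendices make no essential use of the dimension, but
Section~\ref{sec:convex} relies on the directions at infinity forming a circle.
It would be interesting to find an equally short argument for the strong
indices of mobility-gapped insulators in higher dimensions.

\appendix

\section{A commutator estimate}\label{app:comm}

Compactness of $[U,A]$ for weakly-local $A$ is known from Schatten estimates
\cite{AG,EGS}, \cite[Lemma A.1]{BSS}. We need only the operator norm, for which
Schur's test suffices.

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
We may assume $\nu\ge1$. Since $\norm{A_{xy}}\le1$, the bound \eqref{eq:wloc}
with $m=8\nu$ gives
\[
\norm{A_{xy}}\le\norm{A_{xy}}^{1/(2\nu)}\le C\jb{x-y}^{-4}\jb{x}^{1/2}.
\]
For $x\ne0$ we have $|U(x)-U(y)|\le2|x-y|/|x|$. So for $|x|>r\ge1$,
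\[
\norm{[U,A]_{xy}}=|U(x)-U(y)|\,\norm{A_{xy}}\le C'r^{-1/2}\jb{x-y}^{-3}.
\]
As $\jb{\cdot}^{-3}$ is summable over $\ZZ^2$, Schur's test gives the stated
bound. Thus $[U,A]$ is the norm limit of the finite-rank operators
$\Pi_r[U,A]$. The last assertion follows by scaling.
\end{proof}

\section{Proof of Proposition~\ref{prop:ae}}\label{app:planch}

Put $S_\mu:=P_\mu(H)-P_\mu(K)$ for $\mu\in\RR$, and $E:=\chi_\Delta(H)$. For
$\mu\in\Delta$ both lie in $\calA$. We treat $S_\mu E^\perp$ and $S_\mu E$
separately.

\medskip
\emph{Energies outside $\Delta$.} As in \eqref{eq:agree}, the bound
\eqref{eq:up} gives $H\sim_+K$. For $\mu\in\Delta$, choose a continuous
$\varphi$ with $\varphi=1$ on $\Delta^c$ and $\varphi(\mu)=0$. Then
$\chi_{(-\infty,\mu)}\varphi$ is continuous as well, so
\[
P_\mu(H)\varphi(H)\sim_+P_\mu(K)\varphi(K)\sim_+P_\mu(K)\varphi(H).
\]
Multiplying on the right by $E^\perp$ gives $S_\mu E^\perp\sim_+0$.

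\medskip
\emph{Energies inside $\Delta$.} Let $\psi=\psi_{x,j}:=E(\delta_x\otimes e_j)$,
where $e_1,\dots,e_N$ is the standard basis of $\CC^N$. Then
$\ee^{-\ii sH}\psi=f(H)(\delta_x\otimes e_j)$ with
$f(\lambda)=\ee^{-\ii s\lambda}\chi_\Delta(\lambda)$, and $f\in B_1(\Delta)$.
We use \eqref{eq:up}, Definition~\ref{def:gap}(i) applied to $\bar f$, and the
inequality $\jb{x_2^+}\le\jb{z_2^+}\jb{z-y}\jb{y-x}$. For every $m$, and
uniformly in $s$ and $j$, they give
\begin{align*}
\norm{D\ee^{-\ii sH}\psi}
&\le\sum_{y,z}\norm{D_{zy}}\,\norm{f(H)_{yx}}\\
&\le C\jb{x}^\nu\sum_{y,z}\jb{z_2^+}^{-m}\jb{z-y}^{-m-3}\jb{y-x}^{-m-3}
\le C'\jb{x}^\nu\jb{x_2^+}^{-m}=:\eta_x .
\end{align*}
Take $m=\nu+3$, so that $\eta_x$ is summable over the support of $\Gamma_+$.
Duhamel's formula
\[
\ee^{-\ii tH}-\ee^{-\ii tK}
=-\ii\int_0^t\ee^{-\ii(t-s)K}D\,\ee^{-\ii sH}\dif s
\]
now shows that
$\norm{(\ee^{-\ii tH}-\ee^{-\ii tK})\psi}\le\min(2,|t|\eta_x)$.

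For $L>\max(\norm H,\norm K)$, the function $\mu\mapsto S_\mu\psi$ vanishes
outside $[-L,L]$. By the spectral theorem,
$\int_{-L}^L\ee^{-\ii t\mu}P_\mu(H)\dif\mu
=(\ee^{-\ii tH}-\ee^{-\ii tL})/(\ii t)$, and likewise for $K$. So this function
has Fourier transform $(\ee^{-\ii tH}-\ee^{-\ii tK})\psi/(\ii t)$, and
Plancherel's theorem gives
\[
\int_\RR\norm{S_\mu\psi}^2\dif\mu
\le\frac1{2\pi}\int_\RR\min\big(4t^{-2},\eta_x^2\big)\dif t
=\frac4\pi\,\eta_x .
\]
Summing over $x$ and $j$, we obtain for the Hilbert--Schmidt norm
\[
\int_\RR\norm{S_\mu E\,\Gamma_+}_{\mathrm{HS}}^2\dif\mu
\le\frac{4N}\pi\sum_x\Gamma_+(x)^2\,\eta_x<\infty .
\]
Hence $\Gamma_+S_\mu E\simeq S_\mu E\,\Gamma_+\simeq0$ for almost every
$\mu\in\Delta$. For such $\mu$, the two parts together give $S_\mu\sim_+0$.
\qed

\end{document}
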